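\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption (A)}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\gen}{\mathcal L_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Scaling limits for the voter model with a slow membrane]
{A short proof of the scaling limits for the voter model with a slow membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
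We give a short proof of the two theorems of Xue and Zhao on the voter model in
$\Z^d$ whose rates across a hyperplane are $\alpha N^{-\beta}$: the hydrodynamic
limit and the nonequilibrium fluctuations. One martingale computation supplies
both the variance estimates and the limiting quadratic variation. No coalescing
walks, replacement lemmas or invariance principle for the slow bond walk are
needed. The proof works for all $d\ge3$ and all $\beta\ge0$, and so also covers
the cases that Xue and Zhao left open.
\end{abstract}

\maketitle

\section{Introduction}

A thin obstacle in a particle system may survive the scaling limit as a boundary
condition. The basic example is the symmetric exclusion process with a slow bond.
Depending on how slow the bond is, its density solves the heat equation with no
boundary condition, a Robin condition or a Neumann condition \cite{FGN1}.
Fluctuations were studied in \cite{FGN2,EFGNT}, membranes in higher dimensions in
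\cite{FT}, and the motion of a single particle in \cite{EFS,EFPS}.

For the homogeneous voter model, the scaling limits go back to Presutti and Spohn
\cite{PS}. Xue and Zhao \cite{XZ} changed the rates across the hyperplane
$\{x_1=1/2\}$ to $\alpha N^{-\beta}$ and proved two theorems for $d\ge4$. The
first says that the density has the same three regimes as above. The second says
that its fluctuations converge to a generalized Ornstein--Uhlenbeck process when
$\beta=1$ or $\beta>3/2$. Their proofs use a replacement lemma, an energy
estimate obtained from Brownian local times, estimates on two and four coalescing
walks, and the invariance principle of \cite{EFS}.

In this article we prove both theorems without these tools. Let $P_t$ be the
semigroup of one random walk with the rates of the model. Then
$s\mapsto P_{t-s}\eta_s(x)$ is a martingale, and we use it twice. Its second
moments bound the fluctuation field by a discrete $H^{-1}$ norm, in which the
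error made at the membrane is small for every $\beta$. Moreover, the martingale
ends in $\{0,1\}$, where $\chi(r)=r(1-r)$ vanishes. Dynkin's formula for $\chi$
therefore expresses the density of disagreeing neighbors in terms of the initial
configuration. This gives the value and the concentration of the quadratic
variation in one step. The mean density is handled by the maximum principle and
the Arzel\`a--Ascoli theorem.

Several ingredients are borrowed. The linear martingale was used for exclusion
processes by Nagy \cite{Nagy} and Faggionato \cite{Fag}. For the total density of
a finite voter model, the relation between $\chi$ and disagreeing neighbors is
classical, see for instance \cite{CCC}. Applying the maximum principle to the
current is a device from one-dimensional conductance models, \emph{cf.}\
\cite{JL}; for $d=\beta=1$ the resulting gradient bound was proved in
\cite{EFGNT} through local times. Folding the walk at the slow bond is taken from
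\cite{EFGNT,EFS}, and splitting test functions into even and odd parts from
\cite{FGN2}. The martingale description of the limit is that of Holley and
Stroock \cite{HS}. Beyond standard facts, we quote only the martingale central
limit theorem and Mitoma's criterion. In particular, uniqueness for both limit
problems is proved here.

The dimension enters only through $N^{2-d}\to0$ and the transience of the simple
random walk. Thus the case $d=3$ and the fluctuations for $0<\beta<1$ and
$1<\beta\le3/2$, which were conjectured in \cite{XZ}, require no extra work.

Section \ref{sec:results} contains the definitions and the two theorems. Section
\ref{sec:prelim} collects the tools common to both proofs, which are given in
Sections \ref{sec:hl} and \ref{sec:fluc}.

\section{Notation and Results}\label{sec:results}

\subsection{The voter model}
Fix $d\ge3$, $\alpha>0$, $\beta\ge0$ and $T>0$, and let $e_1,\dots,e_d$ be the
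standard basis. For neighbors $x\sim y$ in $\Z^d$, put
$\xi_{x,y}=\alpha N^{-\beta}$ if $\{x_1,y_1\}=\{0,1\}$, and $\xi_{x,y}=1$
otherwise. The voter at $x$ copies the voter at $y$ at rate $\xi_{x,y}$. Writing
$\eta^x$ for $\eta\in\{0,1\}^{\Z^d}$ flipped at $x$, the generator is
\[
\gen F(\eta)=\sum_x c_x(\eta)\big(F(\eta^x)-F(\eta)\big),\qquad
c_x(\eta)=\sum_{y\sim x}\xi_{x,y}\big(\eta(x)-\eta(y)\big)^2\le c_*:=2d+\alpha .
\]
Let $\eta_t$ be the process generated by $N^2\gen$, and let
$\rho^N_t(x)=\E[\eta_t(x)]$.

\begin{assumption}
The variables $\eta_0(x)$ are independent with means $\rho_0(x/N)$, where
$\rho_0:\R^d\to[0,1]$ is Lipschitz.
\end{assumption}

In \cite{XZ}, $\partial_1\rho_0$ is also assumed continuous, which we do not
need. We set
\[
\chi(r)=r(1-r),\qquad a_N=\alpha N^{1-\beta},\qquad
a=\alpha\ \text{ if }\beta=1,\qquad a=0\ \text{ if }\beta>1 .
\]
Constants $C$ depend only on $d,\alpha,T$ and $\rho_0$.

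\subsection{Hydrodynamic limit}
Let $\Gamma=\{u\in\R^d:u_1=0\}$. For $u\in\Gamma$, we write $H(u^\pm)$ for the
one-sided limits (or traces) of $H$, and put $[H](u)=H(u^+)-H(u^-)$ and
$\partial_1^\pm H(u)=\partial_1H(u^\pm)$. Derivatives are taken separately on the
two sides. On $\Gamma$ itself, test functions and their derivatives take their
left limits. Let $\mc C$ consist of the functions
$H^+1_{\{u_1>0\}}+H^-1_{\{u_1\le0\}}$ with $H^\pm\in C_c^2(\R^d)$.

The hydrodynamic equation is $\partial_t\rho=\Delta\rho$ with initial datum
$\rho_0$. It is posed on $\R^d$ if $\beta<1$. If $\beta\ge1$, it is posed on
$\R^d\setminus\Gamma$ with $\partial_1^+\rho=\partial_1^-\rho=a[\rho]$ on
$\Gamma$, a Robin condition for $\beta=1$ and a Neumann condition for $\beta>1$.

\begin{definition}[Weak solutions]\label{def:weak}
Let $\rho:[0,T]\times\R^d\to\R$ be bounded and measurable. For $\beta\ge1$, it is
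a weak solution if $\rho\in L^2([0,T],\mc H^1(B\setminus\Gamma))$ for every ball
$B$, where $\mc H^1$ is the Sobolev space, and if for all $H\in\mc C$ and $t\le T$,
\begin{multline}\label{weak}
\int_{\R^d}(\rho_t-\rho_0)H\,du=\int_0^t\!\int_{\R^d}\rho_s\,\Delta H\,du\,ds\\
+\int_0^t\!\int_\Gamma\big\{\rho_s(u^+)\partial_1^+H(u)-\rho_s(u^-)\partial_1^-H(u)
-a[\rho_s](u)[H](u)\big\}\,dS\,ds .
\end{multline}
For $\beta<1$, it is a weak solution if \eqref{weak} holds without the last
integral for all $H\in C_c^2(\R^d)$ and $t\le T$.
\end{definition}

\begin{theorem}\label{thm:hl}
Let $d\ge3$, $\beta\ge0$, and assume (A). There is a unique weak solution $\rho$.
For all $t\le T$, $H\in C_c(\R^d)$ and $\varepsilon>0$,
\[
\lim_{N\to\infty}\P\Big(\Big|\frac1{N^d}\sum_x\eta_t(x)H(\tfrac xN)
-\int_{\R^d}\rho(t,u)H(u)\,du\Big|>\varepsilon\Big)=0 .
\]
\end{theorem}

\begin{remark}
For $d\ge4$ this is \cite[Theorem 2.5]{XZ}. There the Sobolev condition is
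written on the whole of $\R^d\setminus\Gamma$. A solution in that sense is also
one in ours, so it equals $\rho$ whenever it exists. In general the condition
has to be read locally: for $\rho_0=(1+\sin u_2)/2$ the solution is
$(1+e^{-t}\sin u_2)/2$, whose gradient is not square integrable.
\end{remark}

\subsection{Fluctuations}
Let $\mc S(\R^d\setminus\Gamma)$ be the Fr\'echet space of functions that are
smooth off $\Gamma$ and have all seminorms
$\sup_{u\notin\Gamma}(1+|u|)^k|\partial^mH(u)|$ finite.

\begin{definition}[Test functions]
For $\beta<1$, $\mc S_\beta$ is the Schwartz space $\mc S(\R^d)$. For
$\beta\ge1$, it is the subspace of $\mc S(\R^d\setminus\Gamma)$ defined by
\begin{equation}\label{bc}
\partial_1^{2k+1}H(u^+)=\partial_1^{2k+1}H(u^-)=a[\partial_1^{2k}H](u),
\qquad u\in\Gamma,\ k\ge0 .
\end{equation}
\end{definition}

Let $\gamma_d$ be the return probability of the simple random walk on $\Z^d$.
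For $H\in\mc S_\beta$, put
\[
\mc Y^N_t(H)=\frac1{N^{1+d/2}}\sum_x\big(\eta_t(x)-\rho^N_t(x)\big)H(\tfrac xN),
\qquad
\sigma_t(H)=4d(1-\gamma_d)\int_0^t\!\int_{\R^d}\chi(\rho_s)H^2\,du\,ds .
\]

\begin{definition}[The limiting field]\label{def:ou}
A process $\mc Y$ with paths in $C([0,T],\mc S_\beta')$ is a generalized
Ornstein--Uhlenbeck process if $\mc Y_0=0$ and, for every $H\in\mc S_\beta$, both
\begin{equation}\label{M}
\mc M_t(H)=\mc Y_t(H)-\int_0^t\mc Y_s(\Delta H)\,ds
\end{equation}
and $\mc M_t(H)^2-\sigma_t(H)$ are martingales in the filtration of $\mc Y$.
\end{definition}

\begin{theorem}\label{thm:fluc}
Let $d\ge3$, $\beta\ge0$, and assume (A). The process $\mc Y$ of Definition
\ref{def:ou} exists and is unique in law, and $\mc Y^N$ converges to it in
distribution in the Skorohod space $D([0,T],\mc S_\beta')$.
\end{theorem}

For $d\ge4$ and $\beta\in\{1\}\cup(3/2,\infty)$ this is \cite[Theorem 2.9]{XZ}.

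\section{Preliminaries}\label{sec:prelim}

\subsection{The random walk}
For functions on $\Z^d$, write $\ip fg=N^{-d}\sum_xf(x)g(x)$,
$\|f\|_p^p=N^{-d}\sum_x|f(x)|^p$ and $\nabla f(x)=f(x+e_1)-f(x)$. In these
expressions a function $H$ on $\R^d$ stands for $x\mapsto H(x/N)$. Thus
$\mc Y^N_t(f)=N^{d/2-1}\ip f{\eta_t-\rho_t^N}$, which makes sense for every
$f\in\ell^1(\Z^d)$. Let
\[
Af(x)=N^2\sum_{y\sim x}\xi_{x,y}\big(f(y)-f(x)\big),\qquad P_t=e^{tA}.
\]
The kernel $p_t(x,y)$ of $P_t$ is symmetric and stochastic, so $P_t$ contracts
every $\|\cdot\|_p$. On $\ell^2$, the operator $-A$ is self-adjoint with spectrum
in $[0,2c_*N^2]$.

Let $q_w$ be the law at time $w$ of the simple random walk started at $0$, with
rate one across each bond. Recall that $q_w(y)\le q_w(0)\to0$ as $w\to\infty$, and
that $\sum_yq_w(y)^2=q_{2w}(0)$. This walk pays on average $1/(1-\gamma_d)$
visits to the origin, each of mean length $1/(2d)$. Hence
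\begin{equation}\label{kappa}
\kappa:=\int_0^\infty q_{2w}(0)\,dw=\frac1{4d(1-\gamma_d)}<\infty .
\end{equation}

\begin{lemma}\label{lem:kernel}
For all $t,x,y$, we have $p_t(x,y)\le2q_{N^2t}(0)$.
\end{lemma}

\begin{proof}
Let $y^*=(1-y_1,y_2,\dots,y_d)$. Functions invariant under this reflection take
equal values at the two ends of each slow bond. On them $A$ therefore acts as
$N^2$ times the lattice Laplacian, which preserves the invariance. Applying $P_t$
to $1_{\{y,y^*\}}$ gives
$p_t(x,y)+p_t(x,y^*)=q_{N^2t}(y-x)+q_{N^2t}(y^*-x)$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $H\in\mc C$ or $H\in\mc S(\R^d\setminus\Gamma)$. There are functions $r_N$
with $\|r_N\|_1+\|r_N\|_2\to0$ such that, for all bounded $g:\Z^d\to\R$,
\begin{multline}\label{taylor}
\ip{AH}g=\ip{\Delta H+r_N}g\\
+N^{1-d}\sum_{x_1=0}\big\{g(x+e_1)\partial_1^+H(\tfrac xN)
-g(x)\partial_1^-H(\tfrac xN)-a_N\nabla g(x)\nabla H(x)\big\}.
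\end{multline}
If $\partial_1^+H=\partial_1^-H$ on $\Gamma$, the term in braces equals
$b_N(x)\nabla g(x)$, where
\[
b_N(x)=\partial_1^+H(\tfrac xN)-a_N\nabla H(x).
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $AH(x)=\Delta H(x/N)+o(1)$ if $x_1\notin\{0,1\}$, while for
$x_1=0$,
\begin{align*}
AH(x+e_1)&=N\partial_1^+H(\tfrac xN)-Na_N\nabla H(x)+O(1),\\
AH(x)&=-N\partial_1^-H(\tfrac xN)+Na_N\nabla H(x)+O(1).
\end{align*}
The errors are uniform in $x$, even after multiplication by $(1+|x|/N)^{d+1}$.
Those of order one lie on two layers, so they contribute $O(N^{-1})$ to
$\|r_N\|_1$ and to $\|r_N\|_2^2$.
\end{proof}

\subsection{The martingale}
Let $F(s,\eta)$ and $\partial_sF$ be continuous, with
$\sum_z\sup_{s,\eta}|F(s,\eta^z)-F(s,\eta)|<\infty$. Then $F(s,\cdot)$ and its
square lie in the domain of the generator \cite[Section I.3]{Lig}. By Dynkin's
formula,
\[
M_t=F(t,\eta_t)-F(0,\eta_0)-\int_0^t(\partial_s+N^2\gen)F(s,\eta_s)\,ds
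\]
is a martingale with predictable quadratic variation
\begin{equation}\label{bracket}
N^2\int_0^t\sum_zc_z(\eta_s)\big(F(s,\eta_s^z)-F(s,\eta_s)\big)^2ds .
\end{equation}
Write $c(\eta)$ for the function $z\mapsto c_z(\eta)$, and put
\[
Q_sf(z)=\sum_xp_s(x,z)^2f(x).
\]
The next lemma is the main step in the proof of both theorems.

\begin{lemma}\label{lem:main}
Let $t\le T$ and $f\in\ell^1(\Z^d)$. Then $\rho^N_t=P_t\rho_0^N$, and
\begin{gather}
\E\big[\mc Y^N_t(f)^2\big]\le C\ip f{(1-A)^{-1}f}\le C\|f\|_2^2,\label{linear}\\
\E\Big[\Big(\ip f{\chi(P_t\eta_0)}-N^2\int_0^t\ip{c(\eta_s)}{Q_{t-s}f}\,ds\Big)^2\Big]
\le CN^{2-d}\|f\|_2^2 .\label{quadratic}
\end{gather}
\end{lemma}

\begin{proof}
For $s\le t$, take $F(s,\eta)=\ip f{\phi(P_{t-s}\eta)}$, where $\phi$ is the
identity or $\chi$. In both cases $\phi''$ is constant. A flip at $z$ changes
$P_{t-s}\eta(x)$ by $(1-2\eta(z))p_{t-s}(x,z)$, and
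\[
N^2c_z(\eta)(1-2\eta(z))=A\eta(z).
\]
Expand $\phi$ to second order, which is exact. The first order terms of
$N^2\gen F$ add up to $\ip f{\phi'(P_{t-s}\eta)\,P_{t-s}A\eta}=-\partial_sF$.
Hence
\begin{equation}\label{drift}
(\partial_s+N^2\gen)F(s,\eta)=\tfrac12\phi''N^2\ip{c(\eta)}{Q_{t-s}f}.
\end{equation}

Let $\phi$ be the identity. Then $\ip f{\eta_t}=\ip{P_tf}{\eta_0}+M_t$, which
gives $\rho_t^N=P_t\rho_0^N$. The two terms on the right are uncorrelated, and a
flip at $z$ changes $F$ by $\pm N^{-d}P_{t-s}f(z)$. By the independence in (A)
and by \eqref{bracket},
\[
\E\big[\mc Y^N_t(f)^2\big]\le N^{-2}\|f\|_2^2+c_*\int_0^T\|P_sf\|_2^2\,ds .
\]
Now \eqref{linear} follows from the spectral theorem, since
\[
N^{-2}+c_*\int_0^Te^{-2s\lambda}ds\le\frac C{1+\lambda}
\qquad\text{for }0\le\lambda\le2c_*N^2 .
\]

Let $\phi=\chi$. Then $\phi''=-2$, and $F(t,\eta_t)=0$ because $\eta_t$ takes
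values in $\{0,1\}$. By \eqref{drift}, the quantity squared in \eqref{quadratic}
is exactly $-M_t$. As $|\chi'|\le1$ on $[0,1]$, a flip at $z$ changes $F$ by at
most $N^{-d}P_{t-s}|f|(z)$. So \eqref{bracket} gives
$\E[M_t^2]\le c_*TN^{2-d}\|f\|_2^2$.
\end{proof}

\subsection{Uniqueness}
A reflection reduces both limit problems to the case without a membrane.

\begin{lemma}\label{lem:iso}
There is an isomorphism of Fr\'echet spaces $\Phi:\mc S_\beta\to\mc S(\R^d)$ that
commutes with $\Delta$. In particular, $\mc S_\beta$ is nuclear and separable.
\end{lemma}

\begin{proof}
Only $\beta\ge1$ needs an argument. Let $\mc S_+$ be the space of restrictions of
elements of $\mc S(\R^d\setminus\Gamma)$ to $\{u_1>0\}$. Identify
$H\in\mc S(\R^d\setminus\Gamma)$ with the pair $H_e,H_o\in\mc S_+$ of its even and
odd parts in $u_1$. The operator $2a-\partial_1$ is an automorphism of $\mc S_+$,
with inverse $G\mapsto\int_0^\infty e^{-2ar}G(\cdot+re_1)\,dr$, also when $a=0$.
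Condition \eqref{bc} is equivalent to
\[
\partial_1^{2k+1}H_e=0\quad\text{and}\quad
\partial_1^{2k}(2a-\partial_1)H_o=0\qquad\text{on }\Gamma,\text{ for all }k\ge0 .
\]
This says exactly that the even extension of $H_e$ and the odd extension of
$(2a-\partial_1)H_o$ are smooth on $\R^d$. Let $\Phi H$ be the sum of these two
extensions.
\end{proof}

Put $U_t=\Phi^{-1}e^{t\Delta}\Phi$, where $e^{t\Delta}$ is the usual heat
semigroup. Then $t\mapsto U_tH$ is continuously differentiable in $\mc S_\beta$,
with derivative $\Delta U_tH$. Let $\mc Y$ be any weakly continuous path in
$\mc S_\beta'$, and define $\mc M$ by \eqref{M}. Then
\begin{equation}\label{duhamel}
\mc Y_t(H)=\mc M_t(H)+\int_0^t\mc M_s(\Delta U_{t-s}H)\,ds .
\end{equation}
Indeed, $(s,H)\mapsto\mc Y_s(H)$ is jointly continuous by the Banach--Steinhaus
theorem. Insert \eqref{M} into the integral, and use Fubini's theorem and
$\int_r^t\Delta^2U_{t-s}H\,ds=\Delta U_{t-r}H-\Delta H$. The integral becomes
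$\int_0^t\mc Y_r(\Delta H)\,dr$, as required.

Let $\mc W=\{\mc W_t(H)\}$ be the centered Gaussian family that is linear in $H$,
has independent increments in $t$, and satisfies $\E[\mc W_t(H)^2]=\sigma_t(H)$.

\begin{corollary}\label{cor:unique}
\leavevmode
\begin{enumerate}[(i)]
\item Two weak solutions agree almost everywhere in $\R^d$ at every time.
\item A process $\mc Y$ in $C([0,T],\mc S_\beta')$ satisfies Definition
\ref{def:ou} if and only if $\mc M$ has the law of $\mc W$. This determines the
law of $\mc Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $H\in\mc S_\beta$, and let $\theta\in C_c^\infty(\R^d)$ be even in $u_1$
and equal to one near $0$. Smooth functions on a closed half-space extend to
$C^2$ functions on $\R^d$, so $\theta(\cdot/R)H$ is admissible in Definition
\ref{def:weak}. For $\beta\ge1$ it satisfies \eqref{bc} with $k=0$, and this makes
the integrand over $\Gamma$ in \eqref{weak} vanish. Let $R\to\infty$. The
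difference of two weak solutions is then a weakly continuous path in
$\mc S_\beta'$ with $\mc M=0$. It vanishes by \eqref{duhamel}, and
$\mc S_\beta\supset C_c^\infty(\R^d\setminus\Gamma)$.

(ii) Continuous martingales with deterministic brackets, started at zero, are
jointly Gaussian with independent increments by L\'evy's theorem. This proves
necessity. By \eqref{M} and \eqref{duhamel}, $\mc Y$ and $\mc M$ generate the
same filtration, which proves sufficiency. Finally, \eqref{duhamel} expresses
$\mc Y$ as a function of $\mc M$.
\end{proof}

\section{Hydrodynamic limits}\label{sec:hl}

\subsection{Proof of Theorem \ref{thm:hl}}
By \eqref{linear}, the variance of $\ip H{\eta_t}$ is at most
$CN^{2-d}\|H\|_2^2$, which tends to zero. In view of Corollary
\ref{cor:unique}(i), it remains to find a weak solution $\rho$, continuous on each
of $\{u_1\le0\}$ and $\{u_1>0\}$, such that
\begin{equation}\label{uniform}
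\lim_{N\to\infty}\ \sup_{t\le T,\ |x|\le RN}\big|\rho^N_t(x)-\rho(t,\tfrac xN)\big|=0
\qquad\text{for every }R>0 .
\end{equation}

Interpolate $\rho^N$ multilinearly in space, separately on the two sides of the
membrane. By Lemma \ref{lem:grad} below and the Arzel\`a--Ascoli theorem, every
subsequence has a further subsequence along which \eqref{uniform} holds for some
$\rho$. On each side, $\rho$ is continuous and is Lipschitz in $u$ uniformly in
$t$. Hence it satisfies the Sobolev condition, and its traces are its one-sided
limits.

For a test function $H$ as in Definition \ref{def:weak}, Lemma \ref{lem:main}
gives
\[
\ip H{\rho_t^N-\rho_0^N}=\int_0^t\ip{AH}{\rho^N_s}\,ds .
\]
Apply \eqref{taylor} with $g=\rho^N_s$. If $\beta\ge1$, then $a_N\to a$, and by
\eqref{uniform} each Riemann sum converges to the corresponding integral in
\eqref{weak}. If $\beta<1$, then $H\in C_c^2(\R^d)$ and $b_N=O(1)$, while
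$|\nabla\rho^N_s(x)|\le C/a_N\to0$ for $x_1=0$ by Lemma \ref{lem:grad}. So the
boundary term disappears. In either case $\rho$ is a weak solution. By uniqueness
and continuity it does not depend on the subsequence, and \eqref{uniform}
follows. \qed

\subsection{Gradient estimates}

\begin{lemma}\label{lem:grad}
For all $x\sim y$ and $s,t\le T$,
\[
N\xi_{x,y}\,|\rho^N_t(x)-\rho^N_t(y)|\le C,\qquad
|\rho^N_t(x)-\rho^N_s(x)|\le C|t-s|^{1/2}.
\]
\end{lemma}

\begin{proof}
Define the currents
$j^i_t(x)=N\xi_{x,x+e_i}\big(\rho^N_t(x+e_i)-\rho^N_t(x)\big)$. The equation
$\partial_t\rho_t^N=A\rho_t^N$ reads
\begin{equation}\label{div}
\partial_t\rho^N_t(x)=N\sum_{i=1}^d\big(j^i_t(x)-j^i_t(x-e_i)\big).
\end{equation}
The rates are invariant under translations by $e_2,\dots,e_d$. Hence
$\partial_tj^i_t=Aj^i_t$ for $i\ge2$, and
\[
\partial_tj^1_t(x)=N^2\sum_{k=1}^d\xi_{x,x+e_k}
\big(j^1_t(x+e_k)+j^1_t(x-e_k)-2j^1_t(x)\big).
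\]
Each $j^i$ is thus a bounded solution of the backward equation of a Markov chain
with bounded rates. It follows that $\sup|j^i_t|\le\sup|j^i_0|$, which is at most
$C$ because $\rho_0$ is Lipschitz. This is the first bound.

Let $m_t$ be the average of $\rho^N_t$ over a cube of $\ell^d$ sites that contains
$x$ and lies on one side of the membrane. The first bound gives
$|m_t-\rho^N_t(x)|\le C(\ell-1)/N$. Summing \eqref{div} over the cube gives
$|\partial_tm_t|\le CN/\ell$. Now take $\ell=\lceil N|t-s|^{1/2}\rceil$.
\end{proof}

\section{Nonequilibrium fluctuations}\label{sec:fluc}

\subsection{Proof of Theorem \ref{thm:fluc}}
We use the following form of the martingale central limit theorem
\cite[Theorem 7.1.4]{EK}. Let $M^N$ be square integrable martingales in $\R^k$,
started at zero, whose jumps are bounded by constants tending to zero. Suppose
that their predictable covariation matrices are continuous and converge in
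probability, at each time, to a continuous deterministic $\Sigma_t$. Then $M^N$
converges in distribution in $D([0,T],\R^k)$ to the continuous centered Gaussian
process with independent increments and covariance $\Sigma_t$.

Let $H\in\mc S_\beta$. Dynkin's formula for
$F(s,\eta)=N^{d/2-1}\ip H{\eta-\rho_s^N}$ yields a martingale $\mc M^N(H)$ with
\begin{equation}\label{decomp}
\mc Y^N_t(H)-\int_0^t\mc Y^N_s(\Delta H)\,ds
=\mc M^N_t(H)+\mc Y^N_0(H)+\int_0^t\mc Y^N_s(AH-\Delta H)\,ds .
\end{equation}
The jumps of $\mc M^N(H)$ and of $\mc Y^N(H)$ are at most $N^{-1-d/2}\sup|H|$. By
\eqref{bracket}, the predictable quadratic variation of $\mc M^N(H)$ is
$\int_0^t\ip{c(\eta_s)}{H^2}\,ds$, which tends to $\sigma_t(H)$ by Theorem
\ref{thm:qv} below. Covariations follow by polarization. The last two terms of
\eqref{decomp} tend to zero in probability, uniformly in $t$, by
$\E[\mc Y_0^N(H)^2]\le N^{-2}\|H\|_2^2$ and Theorem \ref{thm:drift} below.
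Therefore
\begin{equation}\label{toW}
\mc Y^N_\cdot(H)-\int_0^\cdot\mc Y^N_s(\Delta H)\,ds\ \Longrightarrow\ \mc W_\cdot(H),
\end{equation}
jointly for any finite set of test functions.

We show in Subsection \ref{subsec:tight} that every subsequence of $\mc Y^N$ has a
further subsequence converging in distribution. Let $\mc Y$ be such a limit. Its
paths are continuous, since the jumps of $\mc Y^N(H)$ vanish uniformly and
$\mc S_\beta$ is separable. By \eqref{toW} and the continuous mapping theorem, the
family $\mc M$ in \eqref{M} has the law of $\mc W$. Corollary
\ref{cor:unique}(ii) now gives the theorem. \qed

\begin{remark}
By \eqref{duhamel} and $H+\int_r^t\Delta U_{t-s}H\,ds=U_{t-r}H$, the limit of
$\mc Y^N_t(H)$ is centered Gaussian with variance
$4d(1-\gamma_d)\int_0^t\int_{\R^d}\chi(\rho_r)(U_{t-r}H)^2\,du\,dr$.
\end{remark}

\subsection{Limit theorems}
We deduce the first theorem from \eqref{linear} and the second from
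\eqref{quadratic}.

\begin{theorem}\label{thm:drift}
For every $H\in\mc S_\beta$, we have
$\sup_{t\le T}\E\big[\mc Y^N_t(AH-\Delta H)^2\big]\to0$.
\end{theorem}

\begin{proof}
Put $f=AH-\Delta H$ and $g=(1-A)^{-1}f$. By \eqref{linear}, it suffices to show
that $\ip fg\to0$. Keeping only the slow bonds in the Dirichlet form, we get
\[
\ip fg=\ip{(1-A)g}g\ge\|g\|_2^2+a_NN^{1-d}\sum_{x_1=0}\big(\nabla g(x)\big)^2 .
\]
On the other hand, $\partial_1^+H=\partial_1^-H$, so Lemma \ref{lem:taylor} gives
\[
\ip fg=\ip{r_N}g+N^{1-d}\sum_{x_1=0}b_N(x)\nabla g(x).
\]
Apply the Cauchy--Schwarz inequality to this identity and use the lower bound
above. We obtain
\[
\ip fg\le\|r_N\|_2^2+\frac1{a_N}\,N^{1-d}\sum_{x_1=0}b_N(x)^2 .
\]
The first term tends to zero. For the second there are three cases, in each of
which the bound on $b_N$ carries a factor decreasing rapidly in $x/N$.
\begin{itemize}
\item If $\beta<1$, then $\nabla H=O(N^{-1})$ and $b_N=O(1)$. The term is
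$O(N^{\beta-1})$.
\item If $\beta=1$, then $b_N=\alpha([H]-\nabla H)=O(N^{-1})$ by \eqref{bc}. The
term is $O(N^{-2})$.
\item If $\beta>1$, then $b_N=-a_N\nabla H=O(a_N)$ by \eqref{bc}. The term is
$O(N^{1-\beta})$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:qv}
For every $H\in\mc S_\beta$ and $t\le T$, we have
$\int_0^t\ip{c(\eta_s)}{H^2}\,ds\to\sigma_t(H)$ in $L^1(\P)$.
\end{theorem}

\begin{proof}
Put $G=H^2$. For $r>0$, the variable $P_r\eta_0(x)$ has mean $\rho^N_r(x)$. By (A)
and Lemma \ref{lem:kernel}, its variance is at most
$\sum_zp_r(x,z)^2\le2q_{N^2r}(0)\to0$. Together with \eqref{uniform}, this shows
that $\ip G{\chi(P_r\eta_0)}\to\int\chi(\rho_r)G\,du$ in $L^1(\P)$, and these
variables are uniformly bounded. Apply \eqref{quadratic} with $f=G$ at time $r$,
and integrate over $r\in[0,t]$. By Fubini's theorem,
\begin{equation}\label{smeared}
\int_0^t\ip{c(\eta_s)}{G^N_{t-s}}\,ds\ \longrightarrow\
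\int_0^t\!\int_{\R^d}\chi(\rho_r)G\,du\,dr=\kappa\,\sigma_t(H)
\qquad\text{in }L^1(\P),
\end{equation}
where
\[
G^N_v=N^2\int_0^vQ_rG\,dr=\int_0^{N^2v}Q_{w/N^2}G\,dw .
\]
Since $0\le c\le c_*$, it is enough to prove that $\|G^N_v-\kappa G\|_1$ is bounded
uniformly in $N$ and $v$, and tends to zero for each $v>0$. By \eqref{kappa},
\[
\|G^N_v-\kappa G\|_1\le\int_0^\infty\big\|Q_{w/N^2}G-q_{2w}(0)G\big\|_1\,dw
+\|G\|_1\int_{N^2v}^\infty q_{2w}(0)\,dw .
\]
The norms $\|G\|_1$ are bounded in $N$, so the last term is bounded and tends to
zero. By Lemma \ref{lem:kernel}, the first integrand is at most
$(2q_w(0)+q_{2w}(0))\|G\|_1$, which is integrable in $w$. By dominated
convergence, we may thus fix $w$. Then
\[
\big\|Q_{w/N^2}G-q_{2w}(0)G\big\|_1\le\ip G{\delta_N}
+\sum_yq_w(y)^2\,\big\|G(\cdot-\tfrac yN)-G\big\|_1,
\]
where
\[
\delta_N(x)=\sum_z\big|p_{w/N^2}(x,z)^2-q_w(z-x)^2\big|
\le2\sum_z\big|p_{w/N^2}(x,z)-q_w(z-x)\big| .
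\]
Each norm in the sum over $y$ is at most $2\|G\|_1$ and tends to zero, so the sum
tends to zero. The walks with and without slow bonds can be coupled to agree
until they reach $\{0,1\}\times\Z^{d-1}$. Hence $\delta_N(x)$ is at most four
times the probability that the simple random walk from $x$ reaches this set by
time $w$. This probability depends only on $w$ and $x_1$, and vanishes as
$|x_1|\to\infty$. Therefore $\ip G{\delta_N}\to0$ as well.
\end{proof}

\subsection{Tightness}\label{subsec:tight}
Mitoma's criterion \cite[Theorem 4.1 and Section 5]{Mit} says the following. Let
$E$ be a nuclear Fr\'echet space, and let $Y^N$ be processes in $D([0,T],E')$ such
that $Y^N(H)$ is tight in $D([0,T],\R)$ for every $H\in E$. Then $Y^N$ is tight,
and every subsequence has a further subsequence that converges in distribution.

By Lemma \ref{lem:iso}, we may take $E=\mc S_\beta$. The limit in \eqref{toW} is
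continuous, so it suffices to show that
$I^N_t=\int_0^t\mc Y^N_s(\Delta H)\,ds$ is tight in $C([0,T],\R)$. We have
\[
|I^N_t-I^N_s|^2\le|t-s|\int_0^T\mc Y^N_r(\Delta H)^2\,dr ,
\]
and by \eqref{linear} the expectation of the last integral is bounded in $N$.
Tightness follows from Markov's inequality and the Arzel\`a--Ascoli theorem.

\end{document}
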